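# Charge Gap and Stable Haldane Phase in Spinful Bosons with a Flat Band

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Nakano, and Katsura found exact valence-bond ground states of fine-tuned spinful Bose-Hubbard models with a flat lowest band, and argued that these states represent symmetry-protected topological phases. We prove that spin-1 bosons on the sawtooth chain form a gapped Haldane phase in a neighborhood of each of their solvable valence-bond points, with no cutoff on the occupation numbers. The main tool is an operator inequality that gives a charge gap on Tasaki lattices in every dimension, for every hopping ratio and arbitrarily weak repulsion. We also obtain a full spectral gap on several two-dimensional lattices at large hopping ratio. Finally, we disprove the conjectured uniqueness of the ground state of spin-3 bosons on the kagome lattice.

## I. INTRODUCTION

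A symmetry-protected topological (SPT) phase is an open set of gapped Hamiltonians whose ground states cannot be deformed into product states without closing the gap or breaking the symmetry. The standard example is the Haldane phase of spin-1 chains. The Affleck-Kennedy-Lieb-Tasaki (AKLT) chain has an exact valence-bond-solid (VBS) ground state and a gap [2], and Yarotsky proved that this gap survives weak perturbations [3]. Gaps are also known for several two-dimensional AKLT models [4–6], in some cases with stability [7], and a proof of the gap of the spin-1 Heisenberg ring has recently appeared [8]. In all these systems the spins are pinned to the lattice sites.

Yang, Nakano, and Katsura [1] proposed a realization with mobile atoms and contact interactions. They placed one boson in each compact localized state (CLS) of a flat lowest band and mapped the zero-energy states of a fine-tuned Bose-Hubbard model onto those of an AKLT model. For the sawtooth chain, they proved uniqueness of the ground state at fixed particle number and identified its SPT character. Their evidence for a gapped phase around it consists of formal perturbation theory and numerics with at most three bosons per site. To our knowledge, no gap has been proved for these models, even at the solvable points.

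The theory of spin chains does not apply directly. Zero-energy states exist at every filling up to one boson per cell, so the VBS state is not isolated in Fock space. A chemical potential might isolate it, but it spoils frustration-freeness, and one must first show that extra particles cost a finite energy. This is not a formality. In a closely related spinless model, where a site can belong to many CLSs, Katsura *et al.* [9] found numerical evidence that the exact Mott-like ground state is a quasi-condensate. Charge gaps have been proved for truncated quantum Hall chains [10] and for the fermionic Hubbard model at strong repulsion [11], by methods specific to those systems.

We overcome this difficulty by viewing an occupation configuration as a graph and counting the particles that cannot be assigned to distinct CLSs. The Hamiltonian turns out to dominate this count whenever, as in Ref. [1], each CLS has a site of its own and no site belongs to more than two CLSs. We prove this for Tasaki lattices.

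The paper has two parts. Section II treats the sawtooth chain and establishes the gap, its stability, and the topological index (Theorem 1). Section III proves the charge gap in all dimensions (Theorem 2) and the full gap on some two-dimensional lattices (Theorem 3). It also shows that the uniqueness conjecture of Ref. [1] fails on the kagome lattice (Theorem 4). Two technical arguments are given in the appendices.

## II. SPIN-1 BOSONS ON A SAWTOOTH CHAIN

### A. Hamiltonian

We keep the graph and the spin general in Secs. II A–II C, since the same formulas are needed later. Let $G$ be a finite simple graph with $N$ vertices and degrees at most $\Delta$. Its Tasaki lattice has a *bottom* site on each vertex $u$ and a *top* site on each edge $e=uv$. The solvable model of Ref. [1] for spin-$f$ bosons is

$$
H=H_{\rm hop}+\sum_u\sum_S g^{\rm b}_S P^{(S)}_u+g^{\rm t}\sum_e P^{(2f)}_e,
$$
$$
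H_{\rm hop}=\sum_{e,\alpha}A_{e\alpha}^\dagger A_{e\alpha},\qquad A_{e\alpha}=a_{u\alpha}+\lambda a_{e\alpha}+a_{v\alpha}. \tag{1}
$$

Here $P_r^{(S)}\ge0$ counts the pairs on site $r$ with total spin $S=2f,2f-2,\dots$, and $\sum_SP_r^{(S)}=n_r(n_r-1)/2$. We assume $\lambda\in\mathbb R\setminus\{0\}$, $g^{\rm t}>0$, and $g:=\min_Sg_S^{\rm b}>0$. With $\hat N$ the total particle number, put

$$
H_\circ=H_{\rm hop}+\frac g2\sum_un_u(n_u-1)\le H,\qquad H_\mu=H-\mu(\hat N-N).
$$

All Hamiltonians below conserve $\hat N$, and operator inequalities hold in every sector. The symbols $c$ and $C$ denote positive constants independent of the system size.

The sawtooth chain is the case where $f=1$ and $G$ is a ring. Cell $j$ consists of the bottom site $j$ and the top site $j+\frac12$.

A *perturbation of range $R$ and strength $\eta$* is a translation-invariant Hermitian sum of monomials $a^\dagger a$ and $a^\dagger a^\dagger aa$. Each monomial involves cells within distance $R$ of one another and has a coefficient of modulus at most $\eta$. This allows, for example, a singlet interaction $g_0^{\rm t}\neq0$ on the top sites, or a band that is no longer flat. We call the perturbation *symmetric* if it is invariant under all spin rotations about $z$ and the $\pi$ rotation about $x$. The twist operator is

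$$
U=\exp\Big[\frac{2\pi i}{N}\sum_{j=1}^N j\,\big(S^z_j+S^z_{j+1/2}\big)\Big].
$$

**Theorem 1.** For the sawtooth chain with any of the above couplings, there is $\mu_0>0$ such that the following hold for each $0<\mu\le\mu_0/10$.

(a) For all large $N$, $H_\mu$ has a unique ground state in the entire Fock space, with a gap bounded below independently of $N$.

(b) For every $R$ there are $\eta,\gamma>0$ and an integer $\ell$ with the following property. If $V$ is a perturbation of range $R$ and strength $\eta$, and $N$ is a large multiple of $\ell$, then $H_\mu+V$ has a unique ground state and a gap of at least $\gamma$. This state has $N$ particles. It has a thermodynamic limit with exponentially decaying truncated correlations.

(c) If $V$ is also symmetric, then $\langle U\rangle=-1+O(1/N)$ in this ground state.

### B. Zero-energy states

This subsection recalls the argument of Ref. [1] in the form we need. The flat band is spanned by the CLSs

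$$
B^\dagger_{u\alpha}=a^\dagger_{u\alpha}-\lambda^{-1}\sum_{e\ni u}a^\dagger_{e\alpha}=\Gamma_ua^\dagger_{u\alpha}\Gamma_u^{-1},\qquad 
\Gamma_u=\exp\Big(-\lambda^{-1}\sum_{e\ni u,\,\alpha}a^\dagger_{e\alpha}a_{u\alpha}\Big).
$$

The operators $\Gamma_u$ are invertible in each sector, and they commute with one another and with every bottom-site annihilation operator. Set $\Gamma=\prod_u\Gamma_u$. Then $\ker H_\circ$ consists of the states $\Gamma\phi$ in which $\phi$ has empty top sites and at most one boson per vertex.

On this space $a_{e\alpha}$ acts as $-\lambda^{-1}(a_{u\alpha}+a_{v\alpha})$. Removing a pair from $e$ therefore amounts to removing one boson from $u$ and one from $v$. Hence $\Gamma\phi\in\ker H$ exactly when no two neighboring bosons of $\phi$ have total spin $2f$.

Let $\Theta_u$ project onto the configurations in which $u$ and all edges at $u$ are empty. The component of $\Gamma\phi$ with empty top sites is $\phi$ itself. Thus $\Theta_u\Gamma\phi=0$ if and only if $u$ is occupied in $\phi$. If $G$ is $2f$-regular, the AKLT ground state is unique [12], and the common kernel of $H$ and all the $\Theta_u$ is spanned by

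$$
\Psi=\Gamma\,|{\rm VBS}\rangle .
$$

We will also use an elementary bound. The identity $\lambda a_e=A_e-a_u-a_v$ and the inequality $n_u\le1+n_u(n_u-1)/2$ give

$$
\hat N\le C(H_\circ+N). \tag{2}
$$

So on a fixed graph, $H_\circ$ and $H$ have discrete spectrum. This remains true if some of the $\Theta_u$ are added.

### C. The cost of excess particles

An occupation configuration $n=(n_r)$ defines a multigraph on the vertices of $G$, with $n_e$ copies of the edge $e$ and $n_u$ loops at $u$. A connected component with $k$ vertices contains $p\ge k-1$ particles, with equality exactly when it is a tree. An isolated vertex without loops counts as a tree.

Let $t(n)$ be the number of tree components, and let $\nu(n)$ be the sum of $p-k$ over the remaining components. In combinatorial language, $\nu$ is the nullity in the bicircular matroid [13]. As diagonal operators,

$$
\hat N-N=\nu-t,\qquad \nu\ge0,\qquad t\ge\sum_u\Theta_u. \tag{3}
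$$

**Lemma 1.** Let $\pi_0=\min\{1,\lambda^2/(12\Delta)\}$. Suppose there is a random set $D$ of edges that contains each edge with probability at most $\pi_0$, and whose removal leaves components of at most $k$ vertices. Then

$$
H\ge\mu_0\,\nu, \tag{4}
$$

where $\mu_0>0$ depends only on $k,\lambda,g,f$, and $\Delta$.

*Proof.* Let $s_u(n)=1$ if the component of $u$ is not a tree, and $s_u(n)=0$ otherwise. For $e=uv$ put $s_e=s_us_v$. Checking the possible types of components shows that adding a particle at any site $r$ raises $\nu$ by exactly $s_r(n)$. Moreover, $s_r$ never decreases when particles are added.

Call a particle *redundant* if its removal lowers $\nu$. The number of redundant particles on site $r$ is the diagonal operator

$$
T_r=\sum_\alpha a^\dagger_{r\alpha}\,s_r\,a_{r\alpha}.
$$

*Step 1: bottom sites.* A redundant loop lies in a component with $p-k\ge1$. That component uses at least $k-1$ particles to connect its vertices, so it has at most $p-k+1\le2(p-k)$ loops. Therefore

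$$
\sum_uT_u\le2\nu .
$$

*Step 2: top sites.* Since $s_e=s_us_v$ is a product of commuting projections, every $\psi$ satisfies

$$
|\lambda|\,\|s_ea_{e\alpha}\psi\|\le\|A_{e\alpha}\psi\|+\|s_ua_{u\alpha}\psi\|+\|s_va_{v\alpha}\psi\|.
$$

Squaring, summing, and using Step 1, we obtain

$$
\lambda^2\sum_eT_e\le3H_{\rm hop}+6\Delta\,\nu. \tag{5}
$$

*Step 3: small graphs.* On a graph with at most $k$ vertices, we claim that $\nu\le C_kH_\circ$. In sectors with large $\hat N$, this follows from $\nu\le\hat N$ and Eq. (2).

The remaining sectors are finite-dimensional, so it suffices to show $\ker H_\circ\subset\ker\nu$. In every configuration occurring in $\Gamma\phi$, the particles originate from distinct vertices that they touch. No component then has more particles than vertices, so $\nu=0$. There are finitely many graphs of the given size, and the claim follows.

*Step 4: cutting.* Remove the particles on $D$ one at a time. Each removal lowers $\nu$ by at most one. By the monotonicity of $s_e$, it does so only if that particle was redundant in the original configuration. Applying Step 3 to the components of $G\setminus D$ gives

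$$
\nu\le\nu_{G\setminus D}+\sum_{e\in D}T_e\le C_kH_\circ+\sum_{e\in D}T_e. \tag{6}
$$

Averaging over $D$ and using Eq. (5), we get $\nu\le(C_k+1)H_\circ+\nu/2$. ∎

Rings and paths satisfy the hypothesis with a common $k$. One cuts a long ring, at a uniformly random offset, into arcs whose lengths lie between $\lceil1/\pi_0\rceil$ and twice that number. Paths are subgraphs of rings.

Combining Eqs. (3) and (4), we find for $0<\mu\le\mu_0/2$ that

$$
H_\mu=H-\mu\nu+\mu t\ \ge\ \tilde H:=\tfrac12H+\mu\sum_u\Theta_u. \tag{7}
$$

The operator $\tilde H$ is local and frustration-free, and $H_\mu\Psi=\tilde H\Psi=0$. It remains to show that $\tilde H$ is gapped.

### D. The spectral gap

We now specialize to the sawtooth chain. Let $M^{\pm1}=\mp\sqrt2\sigma^\pm$ and $M^0=\sigma^z$, and define

$$
X_r=\sum_\alpha M^\alpha a^\dagger_{r\alpha},\qquad Z_j=-\lambda^{-1}X_{j+1/2},\qquad Y_j=X_j+Z_j .
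$$

Then $\mathcal B_j:=Z_{j-1}+Y_j=\sum_\alpha M^\alpha B^\dagger_{j\alpha}$. As in Ref. [1], $\Psi$ is a matrix product state (MPS) of bond dimension four:

$$
\Psi={\rm Tr}(W_1\cdots W_N)|0\rangle,\qquad W_j=\begin{pmatrix}Y_j&Y_jZ_j\\ 1&Z_j\end{pmatrix}.
$$

For an interval of cells $I=[1,m]$, let $\mathcal G_I$ be the span of the 16 entries of $W_1\cdots W_m|0\rangle$, and let $\Pi_I$ project onto it. The four $2\times2$ blocks of this product are

$$
Y_1^{\,s}\,\mathcal B_2\cdots\mathcal B_m\,Z_m^{\,s'},\qquad s,s'\in\{0,1\}. \tag{8}
$$

The spatial orbitals of $Y_1,\mathcal B_2,\dots,\mathcal B_m,Z_m$ are linearly independent, and the four blocks occupy different sets of them. Products of two or more $M^\alpha$ span all $2\times2$ matrices. Hence the 16 entries are independent for $m\ge3$, and the MPS is injective.

In particular, $\mathcal G_I$ is the support of the reduced state of $\Psi$ on $I$ when at least three cells lie outside $I$. We use two standard properties of injective MPSs [14–16].

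**(M1)** Let $W^i$ be the coefficient matrices of $W_j|0\rangle$ in the Fock basis. After a rescaling and a similarity transformation, the transfer map $\mathbb T(X)=\sum_iW^iXW^{i\dagger}$ satisfies $\mathbb T(1)=1$. Moreover, $\mathbb T^m(X)\to{\rm Tr}(\rho X)\,1$ exponentially fast, with $\rho>0$ diagonal.

**(M2)** The sum of $1-\Pi_I$ over the four-cell subintervals of an interval $J$ has kernel $\mathcal G_J$ and a gap bounded below uniformly in $J$. The corresponding sum on a large ring has kernel $\mathbb C\Psi$ and a uniform gap.

Property (M2) is stated for finite-dimensional cells. It extends to Fock space because every $\Pi_I$ commutes with the projection onto the finite-dimensional support of a single cell, and leaving that support costs energy at least one.

Let $H_I$ and $\tilde H_I$ collect the terms of $H$ and $\tilde H$ labeled by sites in $I$. Let $I^+$ be $I$ enlarged by one cell on each side.

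**Lemma 2.** For intervals $I$ of at least four cells, $1-\Pi_I\le C\tilde H_{I^+}$, with $C$ independent of $I$.

*Proof.* By (M2) it suffices to treat $I=[1,4]$. Consider $H$ on the path with vertices $0,\dots,5$, together with $\Theta_1,\dots,\Theta_4$.

By Sec. II B, a state in their common kernel has the CLSs $1,\dots,4$ occupied and obeys the AKLT constraints. It is therefore a combination of entries of $\mathcal B_1\cdots\mathcal B_4$ and $\mathcal B_1\cdots\mathcal B_5$, multiplied by creation operators outside $I$. Expanding $\mathcal B_1$ and $\mathcal B_5$ into their parts inside and outside $I$ leaves only entries of the matrices (8) inside $I$.

Thus $1-\Pi_I$ annihilates the common kernel. Discreteness of the spectrum gives the inequality. ∎

Summing Lemma 2 over four-cell intervals and using Eq. (7) and (M2), we obtain

$$
H_\mu\ge c\sum_{|I|=4}(1-\Pi_I)\ge c'\Big(1-\frac{|\Psi\rangle\langle\Psi|}{\|\Psi\|^2}\Big).
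$$

This proves Theorem 1(a). Part (b) is proved in Appendix A. There we use Lemma 1 on open paths to split $H_\mu$ into almost positive local terms, which allows us to apply Yarotsky's perturbation theory.

### E. The Haldane phase

We now deduce part (c) from part (b), following the twist-operator approach of Nakamura and Todo [17] and Tasaki [18].

The on-site interactions obey

$$
P^{(2)}_e=\tfrac16(\boldsymbol S_e^2+2n_e^2-4n_e)\ge\tfrac13n_e(n_e-2),\qquad \sum_Sg_S^{\rm b}P_u^{(S)}\ge\tfrac g2n_u(n_u-1). \tag{9}
$$

For small $\eta$, comparison with the trial state $\Psi$ therefore gives $\sum_r\langle n_r^2\rangle\le CN$ in the ground state of $H'=H_\mu+V$.

Let $V$ be symmetric. The $\pi$ rotation about $x$ maps $U$ to $U^\dagger$, so $\langle U\rangle$ is real. Conjugation by $U$ multiplies each monomial of $H'$ by a phase $e^{i\varphi}$ with $|\varphi|\le C/N$. The variational argument of Lieb, Schultz, and Mattis [19] then yields

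$$
2\gamma\big(1-\langle U\rangle^2\big)\le\langle U^\dagger H'U+UH'U^\dagger-2H'\rangle\le\frac{C}{N^2}\sum_r\langle1+n_r^2\rangle\le\frac{C'}{N}. \tag{10}
$$

For large $N$, the sign of $\langle U\rangle$ is thus constant along the path $H_\mu+sV$, $0\le s\le1$. It suffices to evaluate it in $\Psi$.

Let $w_\delta$ act as $e^{i\delta\sigma^z/2}$ on each $2\times2$ block, and put $w=w_{2\pi/N}$. The twist replaces $W_j$ by $w^jW_jw^{-j}$. Since $w^N=-1$,

$$
U\Psi=-{\rm Tr}(wW_1\,wW_2\cdots wW_N)|0\rangle,\qquad 
\langle U\rangle=-\frac{{\rm Tr}\,\mathbb T_{2\pi/N}^{\,N}}{{\rm Tr}\,\mathbb T_0^{\,N}},
$$

where $\mathbb T_\delta(X)=w_\delta\mathbb T(X)$ is taken in the original gauge. Blockwise conjugation by $\sigma^x$ turns $\mathbb T_\delta$ into $\mathbb T_{-\delta}$. The simple leading eigenvalue is therefore even in $\delta$, and equals $1+O(\delta^2)$ after normalization. Hence $\langle U\rangle=-1+O(1/N)$, which proves part (c).

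The symmetric product state $\prod_ja^\dagger_{j,0}|0\rangle$ has $\langle U\rangle=+1$. By Eq. (10), it cannot be reached along a continuous path of symmetric Hamiltonians with uniformly bounded range, strength, and mean-square occupation while a unique ground state and a uniform gap are maintained. The phase found here is therefore a nontrivial SPT phase.

## III. GENERAL THEORY

### A. The charge gap in any dimension

Let $\mathcal L$ be a connected, simple, $\mathbb Z^d$-periodic graph with a finite unit cell, in which every vertex has $2f$ neighbors. Let $G$ be a large torus of $\mathcal L$. The hypercubic lattice gives the $d$-dimensional Tasaki lattice of Ref. [1], with $f=d$. Write $E(n)$ for the lowest energy of $H$ with $n$ particles.

**Theorem 2.** For every $\lambda\ne0$ and all positive couplings, there is $\mu_0>0$, independent of the torus, such that

$$
E(n)=0\quad(n\le N),\qquad E(N+k)\ge\mu_0k\quad(k\ge1).
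$$

For $0<\mu<\mu_0$, $\Psi$ is the unique ground state of $H_\mu$ in Fock space. The eigenvalues of its one-body density matrix are bounded uniformly in $N$. If $\lambda^2>12f$, one may take

$$
\mu_0=\Big(1-\frac{12f}{\lambda^2}\Big)\min\Big\{g,\frac{\lambda^2}3\Big\}. \tag{11}
$$

*Proof.* Cut the torus into boxes with sides between $l$ and $2l$, at a uniformly random offset, leaving directions shorter than $l$ uncut. An edge is cut with probability at most $C/l$. So Lemma 1 applies for a sufficiently large fixed $l$, and Eq. (3) gives $H\ge\mu_0(\hat N-N)$.

Removing bottom-site bosons from $|{\rm VBS}\rangle$ preserves the AKLT constraints, so $E(n)=0$ for $n\le N$. Uniqueness follows from Sec. II B and

$$
H_\mu\ge(1-\mu/\mu_0)H+\mu\sum_u\Theta_u .
$$

For Eq. (11), take $D$ to be the set of all edges in the first inequality of Eq. (6). Then $\nu_{G\setminus D}\le\sum_un_u(n_u-1)/2$, and Eq. (5) with $\Delta=2f$ gives the stated constant.

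Finally, write $H=\sum_iO_i^\dagger O_i$, where each $O_i$ is linear or quadratic in the annihilation operators and $O_i\Psi=0$. Let $a^\dagger$ create a boson in any normalized orbital. Since $n_r\le2$ in $\Psi$,

$$
\mu_0\|a^\dagger\Psi\|^2\le\sum_i\|[O_i,a^\dagger]\Psi\|^2\le C\|\Psi\|^2 .
$$

This bounds the occupation of the orbital. ∎

No information about the spin gap enters this proof. The state is incompressible and has no Bose condensate whether or not its spins order.

### B. The spectral gap in higher dimensions

Let $\Lambda$ be a finite subgraph of $\mathcal L$ without isolated vertices. Let $\gamma_\Lambda$ be the minimum of 1 and the gap of the AKLT Hamiltonian $\sum_{uv\in\Lambda}P^{(2f)}_{uv}$. Let $\theta_\Lambda$ be the fraction of its vertices that have fewer than $2f$ neighbors in $\Lambda$.

**Theorem 3.** Suppose that $\inf_\Lambda\theta_\Lambda/\gamma_\Lambda=0$. Then there is $\lambda_0$ such that, for $|\lambda|\ge\lambda_0$, all positive couplings, and $0<\mu\le\mu_0/2$, the operator $H_\mu$ has a gap above $\Psi$ that is uniform over large tori.

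The proof is in Appendix B. The hypothesis can be checked from the computer-assisted results of Refs. [4,6]. Those works cover the lattice periodically by patches, each overlapping at most $z$ others. They verify that the projections $q_i$ onto the excited spaces of overlapping patches satisfy

$$
q_iq_j+q_jq_i\ge-\eta_*(q_i+q_j),\qquad z\eta_*<1 .
$$

Any partial sum $q$ of these projections then obeys $q^2\ge(1-z\eta_*)q$. So $\gamma_\Lambda$ is uniformly positive on unions of patches, and $\theta_\Lambda\to0$ along large box-shaped unions.

Theorem 3 thus gives a full gap for spin-2 bosons on the Tasaki lattices over the triangle-octagon and inscribed square lattices [6]. It does the same for bosons with pseudospin $3/2$ over the honeycomb lattice [4]. For the square lattice, the conclusion is conditional on the stated property of the spin-2 AKLT model.

### C. The kagome lattice

On the kagome lattice, the CLSs are hexagons with alternating amplitudes, and every site is shared. Reference [1] considers spin-3 bosons with the interaction $g^{\rm t}\sum_rP_r^{(6)}$. Its Appendix F conjectures that the ground state at one boson per hexagon is unique, because the overlap graph of the CLSs is not bipartite. The proposed $D_2$-protected phase of this Hamiltonian rests on that conjecture.

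**Theorem 4.** Consider this model on a torus with $N$ hexagons and side lengths divisible by three. It has at least $10^{N/3}$ linearly independent zero-energy states with $N$ bosons. It also has a zero-energy state with $4N/3$ bosons.

*Proof.* Choose $N/3$ pairwise disjoint hexagons in the $\sqrt3\times\sqrt3$ pattern, and occupy only their CLSs. The hopping energy vanishes. On such states, $a_{r\alpha}$ acts as a multiple of the annihilation operator of the chosen hexagon containing $r$. The interaction energy therefore vanishes if no two bosons in the same hexagon have total spin 6.

Represent the spin state of $k$ bosons in one orbital by a symmetric polynomial in $z_1,\dots,z_k$, of degree at most 6 in each variable. Restriction to $z_i=z_j$ extracts the spin-6 component of that pair. A symmetric polynomial that vanishes there vanishes to second order. The allowed states are thus

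$$
\prod_{i<j}(z_i-z_j)^2\;Q(z_1,\dots,z_k),
$$

where $Q$ is symmetric and has degree at most $8-2k$ in each variable. This space has dimension $\binom{8-k}{k}$, which equals 10 for $k=3$ and 1 for $k=4$. Taking products over the chosen hexagons proves both statements. ∎

These polynomials are the bosonic Laughlin states and their quasiholes on Haldane's sphere [20]. Packing disjoint CLSs is familiar from localized magnons [21], and clusters on CLSs also appear in recent work on SU($N$) bosons [22].

The kagome VBS wave function keeps the symmetry properties derived in Ref. [1]. However, the proposed Hamiltonian neither selects it nor has a charge gap at that filling.

## IV. DISCUSSION

We have shown that mobile spin-1 bosons with contact interactions realize a gapped Haldane phase on the sawtooth chain. Neither exact flatness of the band nor fine tuning of the interaction is required, and the charge fluctuations need not be small.

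The geometry enters at two points. An unshared site in each CLS prevents that CLS from holding several bosons, and Theorem 4 shows what can happen without it. Sharing each remaining site between only two CLSs makes a configuration a graph, which gives Step 1 of Lemma 1. That step is unavailable in the higher-dimensional models of Ref. [9].

Several questions remain open. The neighborhood in Theorem 1 is not quantitative, so we do not locate the phase boundary seen numerically in Ref. [1]. For $d>1$, the charge gap holds for every $\lambda\neq0$, but the full gap requires large $|\lambda|$ and an AKLT input. We have not proved stability under perturbations in $d>1$.

## APPENDIX A: STABILITY OF THE GAP

We use the following special case of Theorem 2 of Ref. [3], with the exponent $\varkappa$ of that theorem set to 2.

> Consider a ring of identical, possibly infinite-dimensional sites. Each carries an operator $d_y$ with discrete spectrum, which annihilates one vector and is at least 1 on its orthogonal complement. Put $h_b=\sum_{y=b-4}^{b+3}d_y$. There is a universal $\delta>0$ with the following property. Let $0<\alpha<1$, and let $\phi'_b,\phi''_b$ be translation-invariant families of symmetric forms on the same eight sites, with $\pm\phi'_b\le\alpha h_b$ and $\|\phi_b''\|\le\delta(1-\alpha)^4$. Then $\sum_b(h_b+\phi'_b+\phi_b'')$ has a unique ground state with a volume-independent gap. The ground states have a thermodynamic limit with exponentially decaying truncated correlations.

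The lower bound on the gap given by the proof in Ref. [3] depends only on $\alpha$. Our blocking follows the treatment of the AKLT chain there. The additional work concerns the chemical potential and the unbounded occupations.

Divide the ring into blocks $b$ of $\ell>R$ cells. Below, $X\lesssim Y$ means $X\le C\ell^CY$. The symbol $\varepsilon$ stands for varying positive numbers bounded by $C\ell^Ce^{-c\ell}$. All constants are independent of $\ell$.

### 1. Empty top sites are typical

Let $F_I$ project onto the configurations in which every top site of $I$ is occupied. We claim that

$$
\|F_I\Pi_I\|\le Ce^{-c|I|}. \tag{A1}
$$

Work in the gauge (M1), and let $\mathbb T'$ be the part of $\mathbb T$ with an occupied top site. Then $1-\mathbb T'^{\,7}(1)$ is the sum of $KK^\dagger$ over the seven-cell matrix products $K$ that contain an empty top site.

These products span all matrices. Indeed, the matrix of an empty cell is nonzero, and it can be multiplied on both sides by arbitrary three-cell products. Hence $\|\mathbb T'^{\,7}(1)\|<1$. By (M1), the Gram matrix of the 16 vectors spanning $\mathcal G_I$ is uniformly bounded below, and Eq. (A1) follows.

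Now choose $m$ disjoint subintervals $I_i$ of block $b$, each of length $\lfloor\ell/m\rfloor$, with $m$ fixed. We have

$$
F_b\le F_{I_i}\le2(1-\Pi_{I_i})+\varepsilon .
$$

Averaging over $i$ and using Lemma 2 gives

$$
F_b\le\frac Cm\,\tilde H_{b^+}+\varepsilon, \tag{A2}
$$

where $C$ does not depend on $m$.

### 2. Localizing the chemical potential

Let $\tau_b$ be the first empty top site of block $b$, or its last top site if none is empty. Put $\mathcal S_b=\{r:\tau_b<r\le\tau_{b+1}\}$, and define the diagonal operator

$$
R_b=\sum_{\text{bottom }u\in\mathcal S_b}(1-\Theta_u)-\sum_{r\in\mathcal S_b}n_r .
$$

It acts on blocks $b$ and $b+1$. In every configuration the sets $\mathcal S_b$ partition the ring, so

$$
\sum_bR_b=N-\hat N-\sum_u\Theta_u .
$$

Apply Eq. (3) to the particles in $\mathcal S_b$, on the path formed by its bottom sites and the next bottom site to the right. Each $\Theta_u=1$ supplies a tree component. The added vertex supplies another unless $F_{b+1}=1$. Since $\nu$ is monotone,

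$$
R_b\ge-\nu_{J_b}-F_{b+1}, \tag{A3}
$$

where $J_b$ is the path on the bottom sites of blocks $b,b+1,b+2$.

Let $[b]$ denote the five blocks $b-2,\dots,b+2$, and set

$$
K_b=\tfrac15\tilde H_{[b]}+\tfrac1{10}H_{[b]}+\mu R_b .
$$

Then $\sum_bK_b=H_\mu$. Lemma 1 on $J_b$ gives $H_{[b]}\ge\mu_0\nu_{J_b}$. Use $\mu\le\mu_0/10$, Eq. (A3), and Eq. (A2) with a sufficiently large fixed $m$. The result is

$$
K_b\ge\tfrac1{10}\tilde H_{[b]}-\varepsilon. \tag{A4}
$$

The operator $K_b$ acts on the seven blocks $b-3,\dots,b+3$. Let $\Pi$ be their MPS projection. The terms $H_{[b]}$ and $\tilde H_{[b]}$ annihilate its range.

Every configuration in $\Psi$ has $\nu=t=0$, so each of its components has as many particles as vertices. If $\tau_b$ and $\tau_{b+1}$ are empty, then $\mathcal S_b$ is a union of components and $R_b=0$. Otherwise $|R_b|\le C\ell$. Equation (A1) therefore implies

$$
\|K_b\Pi\|\le\varepsilon. \tag{A5}
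$$

### 3. A product reference state

In the gauge (M1), the vectors spanning $\mathcal G_b$ equal $\sqrt{\rho_\beta}\,e_{\alpha\beta}+O(\varepsilon)$ for an orthonormal basis $e_{\alpha\beta}$. This identifies $\mathcal G_b$ with $\mathbb C^4\otimes\mathbb C^4$.

Multiplying the matrices of adjacent blocks contracts their neighboring factors into the unit vector $\omega=\sum_\beta\sqrt{\rho_\beta}\,|\beta\beta\rangle$, up to an error $\varepsilon$. Consequently, the MPS projection of up to seven consecutive blocks is within $\varepsilon$ of an ideal projection. The ideal projection puts each block in $\mathcal G_b$ and each inner pair of factors in $\omega$.

We extend this identification to the whole Fock space of the block. Order an orthonormal eigenbasis of the block particle number $\hat N_b$ in $\mathcal G_b^\perp$ by nondecreasing eigenvalue. Divide it into consecutive groups of 16, labeled $k=1,2,\dots$, and give $\mathcal G_b$ the label $k=0$. This defines a unitary map onto

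$$
\mathbb C^4\otimes\ell^2(\mathbb N_0)\otimes\mathbb C^4 .
$$

Let $D_b$ act on the middle factor. It vanishes for $k=0$. For $k\ge1$ it equals $(1+n^{(k)})^2$, where $n^{(k)}$ is the least particle number in group $k$. Every nonnegative integer occurs as an eigenvalue on $\mathcal G_b^\perp$, so the particle number varies by at most 15 within a group. Hence

$$
D_b\le(1+\hat N_b)^2(1-\Pi_b)\le256D_b. \tag{A6}
$$

Form a new site $b$ from the middle and right factors of block $b$ and the left factor of block $b+1$. On this site put

$$
d_b=D_b+1-|\omega\rangle\langle\omega| .
$$

It has the properties required by the quoted theorem.

In sectors with $\hat N_b\ge6\ell$, Eq. (9) and the Cauchy-Schwarz inequality bound the interaction in block $b$ below by $c\hat N_b^2/\ell$. In the other sectors, $D_b\lesssim1-\Pi_b$. Also,

$$
1-|\omega\rangle\langle\omega|\le1-\Pi_{b\cup(b+1)}+\varepsilon .
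$$

Lemma 2 and Eq. (A4) now give

$$
d_b\lesssim\tilde H_{[b]}+\varepsilon\lesssim K_b+\varepsilon. \tag{A7}
$$

### 4. Completion of the proof

Let $\Pi^0$ be the ideal seven-block projection, and let $\bar\Pi=1-\Pi^0$. These blocks lie within the eight new sites of $h_b$. We have $\bar\Pi\le h_b$ and $d_b\Pi^0=0$.

Let $v_b$ collect the terms of $V$ assigned to block $b$. Both $K_b$ and $v_b$ conserve the particle number of the seven blocks and grow at most quadratically in it. By Eq. (A6),

$$
K_b\lesssim1+\sum_{|y-b|\le3}D_y,\qquad \pm v_b\lesssim\eta\Big(1+\sum_{|y-b|\le3}D_y\Big).
$$

The ranges of $\Pi$ and $\Pi^0$ involve at most $7(\ell+1)$ particles. Hence Eq. (A5) and $\|\Pi-\Pi^0\|\le\varepsilon$ give $\|K_b\Pi^0\|\le\varepsilon$. Similarly, $\|v_b\Pi^0\|\lesssim\eta$.

Define $K_b^0=\bar\Pi(K_b+\varepsilon)\bar\Pi$, with the $\varepsilon$ on the right of Eq. (A7), and $v_b^0=\bar\Pi v_b\bar\Pi$. The preceding bounds show that, for some $\kappa\ge1$ polynomial in $\ell$,

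$$
\kappa^{-1}d_b\le K_b^0\le\kappa h_b,\qquad\|K_b-K_b^0\|\le\varepsilon,
$$
$$
\pm v_b^0\le\eta\kappa h_b,\qquad\|v_b-v_b^0\|\le\eta\kappa .
$$

Set

$$
K_b^1=K_b^0+v_b^0+\kappa^{-1}\big(h_b/8-d_b\big).
$$

The last term sums to zero over the ring. For $\eta\le1/(16\kappa^2)$,

$$
\frac{h_b}{16\kappa}\le K_b^1\le3\kappa h_b .
$$

Therefore $(H_\mu+V)/(3\kappa)$ has the form required by the quoted theorem, with

$$
\phi_b'=\frac{K_b^1}{3\kappa}-h_b,\qquad1-\alpha=\frac1{48\kappa^2},\qquad\|\phi_b''\|\le\varepsilon+\eta\kappa .
$$

The threshold $\delta(1-\alpha)^4$ is an inverse polynomial in $\ell$, whereas $\varepsilon$ is exponentially small. We satisfy the hypothesis by first choosing $\ell$ large and then $\eta$ small.

The conclusion holds uniformly for $sV$, $0\le s\le1$. Since $\hat N$ is conserved and the ground state stays unique and gapped, its particle number remains $N$. This proves Theorem 1(b). ∎

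## APPENDIX B: PROOF OF THEOREM 3

### 1. Comparison projections

For an edge $e=uv$, consider the Fock space of $u$, $v$, and all edges meeting them. Let $\mathcal K'_e$ be the finite-dimensional subspace with $n_u=n_v=1$, $n_e=0$, and at most one boson on each other edge. Let $\mathcal K_e\subset\mathcal K'_e$ be the subspace in which the bosons on $u$ and $v$ have no spin-$2f$ component.

Let $Q_e$ and $Q'_e$ project onto the orthogonal complements of $\Gamma_u\Gamma_v\mathcal K_e$ and $\Gamma_u\Gamma_v\mathcal K'_e$. Both converge in norm as $|\lambda|\to\infty$. Put

$$
\mathcal M=\sum_e(Q_e+Q_e').
$$

Take $H$ on the subgraph formed by the edges meeting $u$ or $v$, together with $\Theta_u$ and $\Theta_v$. By Sec. II B, a state in their common kernel is $\Gamma_u\Gamma_v\prod_{w\ne u,v}\Gamma_w\,\phi$, where $u$ and $v$ are occupied in $\phi$ and obey the AKLT constraint. Each $\Gamma_w$ moves at most one boson, so $Q_e$ and $Q_e'$ annihilate this state. Discreteness of the local spectrum and Eq. (7) give

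$$
H_\mu\ge\tilde H\ge c\,\mathcal M .
$$

Conversely, suppose $\mathcal M\psi=0$. Then $\Gamma^{-1}\psi$ has singly occupied vertices and empty edges, and it obeys all the AKLT constraints. So $\ker\mathcal M=\mathbb C\Psi$, and it suffices to prove that $\mathcal M$ is uniformly gapped.

### 2. The local gap

Let $\mathcal M_\Lambda$ be the sum of $Q_e$ over the edges of $\Lambda$ and of $Q'_e$ over all edges of $\mathcal L$ with both ends in $\Lambda$.

At $|\lambda|=\infty$, violating an occupation constraint costs at least one. When all these constraints hold, $\mathcal M_\Lambda$ is the AKLT Hamiltonian on $\Lambda$. Thus the limiting operator has a finite-dimensional kernel $\mathcal K_\Lambda$ and a gap of at least $\gamma_\Lambda$.

For finite $\lambda$, the space $\prod_{w\in\Lambda}\Gamma_w\,\mathcal K_\Lambda$ lies in $\ker\mathcal M_\Lambda$. To see this, fix a term labeled by $uv$ and consider another edge $uw$. If $w\in\Lambda$, this edge is empty in $\mathcal K_\Lambda$ and receives at most one boson from $\Gamma_w$. If $w\notin\Lambda$, it holds at most one boson and receives none. The same holds for the edges at $v$.

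The kernel dimension therefore does not drop. By norm convergence and the min-max principle, $\mathcal M_\Lambda$ has a gap of at least $\gamma_\Lambda/2$ for large $|\lambda|$.

### 3. From the local gap to the torus

We use Knabe's averaging argument [16]. Write $\mathcal M=\sum_aQ_a$, and let $c_{aa'}$ count the translates of $\mathcal M_\Lambda$ that contain both $Q_a$ and $Q_{a'}$. Let $\beta\ge c|\Lambda|$ be the largest number of vertices of $\Lambda$ in a single translation class. Then $c_{aa'}\le\beta$.

Suppose that the supports of $Q_a$ and $Q_{a'}$ meet, and fix a nearby vertex in that class. It belongs to $\beta$ translates of $\Lambda$. Each of them contains both terms unless the vertex lies within a bounded distance of its boundary. Hence $c_{aa'}\ge\beta(1-C\theta_\Lambda)$ for such pairs, including $a=a'$.

Disjoint terms satisfy $Q_aQ_{a'}\ge0$. Overlapping terms satisfy $Q_aQ_{a'}+Q_{a'}Q_a\ge-Q_a-Q_{a'}$. It follows that

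$$
\beta\mathcal M^2\ge\sum_x\mathcal M_{\Lambda+x}^2-C\beta\theta_\Lambda\mathcal M\ge\beta\Big(\frac{\gamma_\Lambda}2-C'\theta_\Lambda\Big)\mathcal M,
$$

where $C'$ depends only on $\mathcal L$. Choose $\Lambda$ so that the bracket is positive, and then choose $\lambda_0$ as in the previous step. ∎
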